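\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Carleman factorization: the exact regularity]{Carleman factorization of layer potentials: the exact boundary regularity}
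\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth closed hypersurface of $\R^d$, the double layer potential $K$ is the product of the single layer potential $S$ and a bounded self-adjoint operator. We find all Lipschitz boundaries with this property. They are the $C^{1,1}$ hypersurfaces if $d\geq3$, and the curves with tangent in the Zygmund class if $d=2$. For $0<\alpha<1$, the power $S^\alpha$ divides $K$ exactly when the boundary is $C^{1,\alpha}$. We deduce an $L^2$ functional calculus and a resolvent bound for the Neumann--Poincar\'e operator, and prove that their exponents are optimal in every dimension. In particular, the spectral resolution converges in the operator norm of $L^2$ on every $C^{1,1/2}$ boundary, and the exponent $1/2$ cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary $\Gamma$. The single and double layer potential operators on $L^2(\Gamma)$ are tied by Plemelj's identity $SK^*=KS$. It makes the Neumann--Poincar\'e operator $K^*$ self-adjoint on $H^{-1/2}(\Gamma)$, but says much less about $L^2(\Gamma)$. Developing ideas of Carleman \cite{Carleman} and Krein \cite{Krein}, Ando, Kang, Miyanishi and Putinar \cite{AKMP} proved by pseudodifferential calculus that on a $C^\infty$ boundary
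\begin{equation}\label{fac}
K=SA,\qquad A=A^*\ \text{bounded on } L^2(\Gamma).
\end{equation}
From this they obtained a $C^1$ functional calculus for $K^*$, and the convergence in operator norm of the biorthogonal eigenfunction expansion
\begin{equation}\label{res}
K^*=\sum_j\lambda_j\langle\cdot,g_j\rangle f_j .
\end{equation}
The present article determines how much regularity each of these statements requires.

For the factorization the answer is a necessary and sufficient condition (Theorem \ref{main}). If $d\ge3$, then \eqref{fac} holds if and only if $\Gamma$ is $C^{1,1}$. If $d=2$, it holds if and only if the tangent of $\Gamma$ is in the Zygmund class, which allows curves having a curvature at no point. For $0<\alpha<1$ and every $d$,
\[
K=S^\alpha A\ \text{ with $A$ bounded}\quad\Longleftrightarrow\quad \Gamma\in C^{1,\alpha}.
\]

The expansion \eqref{res} survives well below $C^{1,1}$. On a $C^{1,\alpha}$ boundary, $0<\alpha\le1$, we prove (Theorem \ref{positive}) that
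\begin{equation}\label{introcalc}
\|\phi(K^*)\|\le C\sup_j\frac{|\phi(\lambda_j)|}{|\lambda_j|^{1/(2\alpha)}},\qquad
\|(K^*-z)^{-1}\|\le \frac{C\,|z|^{-1/(2\alpha)}}{\dist(z,\sigma(K^*))}
\end{equation}
in the operator norm of $L^2(\Gamma)$, for $|z|\le1$ and with no continuity asked of $\phi$. The series \eqref{res} converges unconditionally in norm when $\alpha\geq1/2$. In every dimension and for every $\alpha$, the exponent $1/(2\alpha)$ in both estimates is optimal. There is a boundary, of class $C^{1,\alpha}$ for all $\alpha<1/2$, on which \eqref{res} diverges even strongly. There is also a $C^\infty$ boundary on which $K^*$ is not similar to a self-adjoint operator (Theorem \ref{negative}).

Several earlier results are close. The boundedness of $K:L^2\to H^1$, which is equivalent to \eqref{fac}, is classical on $C^{2,\alpha}$ surfaces in $\R^3$ \cite{Kirsch,CK}. Smoothing in H\"older spaces on $C^{1,1}$ boundaries is studied in \cite{Lanza}. On $C^{1,\alpha}$ boundaries in dimensions two and three, Fukushima, Kang and Miyanishi \cite{FKM} proved $|\lambda_j|=o(j^{-\alpha/(d-1)+\epsilon})$ for every $\epsilon>0$ and asked about the endpoint; Corollary \ref{decay} gives it. H\"older regularity of a boundary has been characterized through the action of the Riesz transforms on H\"older spaces \cite{MMV,MMMM}. We know of no earlier characterization by the smoothing of $K$ alone.

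Our sufficiency proof uses Rellich's identity with a vector field extending the normal. This device goes back to H\"ormander, and it is used in \cite{GKLP} to compare Steklov and Laplace eigenvalues on $C^{1,1}$ boundaries. Here it controls $K+K^*$, and Plemelj's identity then recovers $K$. The planar endpoint rests on a known estimate for weighted Hankel operators \cite{Peller}. The counterexamples come from an avoided crossing of two eigenvalues whose eigenfunctions live on very different scales. They use Poincar\'e's variational problem \cite{KPS} and its first variation (compare \cite{Grieser}).

Section \ref{prelim} gathers the known facts we need. Section \ref{abstract} contains three statements on abstract operators. The factorization theorem is proved in Section \ref{factorization}. Section \ref{spectral} treats the spectral resolution and the counterexamples.

\section{Preliminaries}\label{prelim}

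We put $n=d-1$ and write $\nu$ for the outer unit normal. When $d=2$ we dilate $\Omega$ so that its diameter is less than $1$. This does not affect $K$.

\subsection{Layer potentials}
Let $E$ be the fundamental solution with $-\Delta E=\delta_0$. Set $S_f=E*(f\,d\sigma)$, $Sf=S_f|_\Gamma$, and
\[
Kf(x)=\frac{2}{|\mathbb S^{d-1}|}\ \mathrm{p.v.}\!\int_\Gamma\frac{\nu_y\cdot(y-x)}{|x-y|^d}f(y)\,d\sigma(y).
\]
The following facts hold on Lipschitz boundaries \cite{CMM,Dahlberg,Verchota}.

\begin{enumerate}[(P1)]
\item $K$ is bounded on $L^2(\Gamma)$, $K1=1$, and $SK^*=KS$. The tangential gradient of $S_f$ has no jump across $\Gamma$. The interior and exterior normal derivatives are $\frac12(f-K^*f)$ and $-\frac12(f+K^*f)$.
\item $S$ is positive and compact, and it is an isomorphism of $L^2(\Gamma)$ onto $H^1(\Gamma)$. The norm of its inverse stays bounded under $C^1$-small deformations of $\Gamma$.
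\item On either side of $\Gamma$, the truncated nontangential maximal functions of $\nabla S_f$ and $S_f$ have $L^2$ norms at most $C\|f\|$ and $C\|Sf\|$, respectively.
\end{enumerate}

By (P2), interpolation and duality, $\|S^{-s}f\|$ is a norm for $H^s(\Gamma)$ when $|s|\le1$. Let $\delta(x)=\dist(x,\Gamma)$. From (P3) and the interior gradient estimate for harmonic functions, there is $t_0>0$ such that
\begin{equation}\label{layer}
\|\nabla S_f\|_{L^2(t/2<\delta\le t)}\le C\min\big(t^{1/2}\|f\|,\ t^{-1/2}\|Sf\|\big),\qquad 0<t\le t_0 .
\end{equation}

For a vector field $Z$ put $\cB_Z=(\dv Z)I-DZ-DZ^{T}$. Rellich's identity for harmonic $u,v$ reads
\begin{equation}\label{rellich}
\dv\big[(\nabla u\cdot\nabla v)Z-(Z\cdot\nabla u)\nabla v-(Z\cdot\nabla v)\nabla u\big]=\cB_Z\nabla u\cdot\nabla v .
\end{equation}

\subsection{Classes of boundaries}
A plane curve is of \emph{Zygmund class} if it is locally the graph of a $C^1$ function $\varphi$ with
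\[
|\varphi'(x+t)+\varphi'(x-t)-2\varphi'(x)|\le C|t| .
\]
For compactly supported $\varphi$ this means $\varphi\in B^2_{\infty,\infty}$, and it implies that $\varphi'$ is log-Lipschitz.

We use Campanato's criterion \cite{JTW}. Let $0<s<m+1$, and suppose that on every small ball $B\subset\R^n$ of radius $r$
\begin{equation}\label{camp}
\inf_{\deg P\le m}\|\varphi-P\|_{L^2(B)}\le Cr^{n/2+s}.
\end{equation}
Then $\varphi$ is locally in $B^s_{\infty,\infty}$. For $1<s<2$ this is $C^{1,s-1}$.

\subsection{The energy space}
Let $\cD$ be the Hilbert space of real functions on $\R^d$, modulo constants, with inner product $(U,W)=\int\nabla U\cdot\nabla W$. Put $\omega=-1$ in $\Omega$ and $\omega=1$ outside, and define a self-adjoint contraction $T$ on $\cD$ by
\[
(TU,W)=\int\omega\,\nabla U\cdot\nabla W .
\]
By Green's formula, $(S_f,W)=\int_\Gamma fW\,d\sigma$ and $TS_f=S_{K^*f}$, where $f$ has mean zero if $d=2$. The orthogonal complement of these potentials is the sum of the eigenspaces of $T$ for $\pm1$; see \cite{KPS}.

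Suppose that $\Gamma$ is smooth and that $\psi$ has compact support in $(-1,1)\setminus\{0\}$. Then $\psi(T)$ and $\psi(K^*)$ are finite sums over the same eigenvalues, and
\begin{equation}\label{transfer}
(\psi(T)U,V)=\big\langle\psi(K^*)S^{-1}(U|_\Gamma),V|_\Gamma\big\rangle_{L^2(\Gamma)},\qquad U,V\in C_c^\infty(\R^d).
\end{equation}

\section{Symmetrizable operators}\label{abstract}

Let $S>0$ be a compact operator on an infinite dimensional Hilbert space $H$, and let $K$ be bounded with $SK^*=KS$. Fix $0<\alpha\le1$. We write $\cH^s$ for the Hilbert scale with norms $\|S^{-s}x\|$. We write $P_j$, $j\geq0$, for the spectral projection of $S$ on $(2^{-j-1}\|S\|,2^{-j}\|S\|]$.

\subsection{Recovering an operator from its symmetric part}

\begin{proposition}\label{sym}
Assume that
\begin{equation}\label{blocks}
\|P_j(K+K^*)P_k\|\le C(1+|j-k|)\,2^{-\alpha\max(j,k)},\qquad j,k\ge0 .
\end{equation}
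Then $K:\cH^s\to\cH^{s+\alpha}$ is bounded for $-\alpha<s<1$, and $K^*:\cH^s\to\cH^{s+\alpha}$ is bounded for $-1-\alpha<s<0$.
\end{proposition}

\begin{proof}
With $M=K+K^*$, Plemelj's identity gives $SK+KS=SM$. Differentiating $e^{-tS}P_jKP_ke^{-tS}$ in $t$ and integrating, we get
\[
P_jKP_k=\int_0^\infty e^{-tS}SP_jMP_ke^{-tS}\,dt,\qquad
\|P_jKP_k\|\le\frac{2\cdot2^{-j}}{2^{-j}+2^{-k}}\|P_jMP_k\| .
\]
So the $(j,k)$ block of $S^{-s-\alpha}KS^s$ has norm at most
\[
C(1+j-k)2^{-(j-k)(1-s)}\ \ (j\ge k),\qquad C(1+k-j)2^{-(k-j)(s+\alpha)}\ \ (j\le k).
\]
Schur's test gives the first claim, and duality gives the second.
\end{proof}

\subsection{Functional calculus}
Suppose that
\begin{equation}\label{smoothing}
K^*:\cH^s\to\cH^{s+\alpha}\ \text{ is bounded for } -\tfrac12\le s<0 .
\end{equation}
Then $K^*$ is compact and self-adjoint on $\cH^{-1/2}$. Let $\lambda_j$ be its non-zero eigenvalues, listed with multiplicity by decreasing modulus. Let $f_j$ be corresponding eigenvectors, orthonormal in $\cH^{-1/2}$. Put $g_j=Sf_j$ and $Q_j=\langle\cdot,g_j\rangle f_j$.

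\begin{theorem}\label{calc}
Assume \eqref{smoothing} and let $\theta=1/(2\alpha)$. Then $f_j\in H$, and the spectrum of $K^*$ on $H$ is $\{0\}\cup\{\lambda_j\}$. If $|\phi(\lambda_j)|\le M|\lambda_j|^\theta$ for all $j$, then
\[
\phi(K^*)=\sum_j\phi(\lambda_j)Q_j
\]
converges unconditionally in the operator norm of $H$, and $\|\phi(K^*)\|\le CM$. Moreover,
\[
\|(K^*-z)^{-1}\|\le C|z|^{-\theta}/\dist(z,\sigma(K^*)),\qquad |z|\le1,\ z\notin\sigma(K^*).
\]
\end{theorem}

\begin{proof}
The operator $L=S^{1/2}K^*S^{-1/2}$ is self-adjoint on $H$, and $S^{-\alpha}L$ is bounded. Hence $L^2\le CS^{2\alpha}$. Write $\theta=m+\vartheta$ with $m\geq0$ an integer and $0\le\vartheta<1$. The L\"owner--Heinz inequality gives $|L|^{2\vartheta}\le CS^{2\alpha\vartheta}$. Therefore $|K^*|^\vartheta$, formed in $\cH^{-1/2}$, maps that space into $\cH^{\alpha\vartheta-1/2}=\cH^{-m\alpha}$. Applying \eqref{smoothing} $m$ times, we find that
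\[
G=(K^*)^m|K^*|^\vartheta:\cH^{-1/2}\to H
\]
is bounded. Since $Gf_j=\pm|\lambda_j|^\theta f_j$, we have $f_j\in H$.

For a finite set $J$ of indices,
\[
\sum_{j\in J}\phi(\lambda_j)Q_j=GD_J\iota .
\]
Here $\iota:H\to\cH^{-1/2}$ is the inclusion, and $D_J$ is diagonal with the entries $\pm\phi(\lambda_j)|\lambda_j|^{-\theta}$, $j\in J$. We have $\|D_J\|\le M$, and $D_J\to0$ strongly as $\min J\to\infty$. Since $\iota$ is compact, the convergence and the bound follow.

Now let $k=\lceil\theta\rceil$. The operator $(K^*)^k$ is compact on $H$ by what we have proved, so $0\in\sigma(K^*)$. For $z\notin\{0\}\cup\{\lambda_j\}$ we have, on $\cH^{-1/2}$,
\[
(K^*-z)^{-1}=-\sum_{i=0}^{k-1}\frac{(K^*)^i}{z^{i+1}}+\phi_z(K^*),\qquad\phi_z(\lambda)=\frac{\lambda^k}{z^k(\lambda-z)} .
\]
The right side is bounded on $H$, which identifies the spectrum. Let $\Delta=\dist(z,\sigma(K^*))$, so that $\Delta\le|z|\le1$. The finite sum has norm $O(|z|^{-k})=O(|z|^{-\theta}/\Delta)$. The quotient $|\phi_z(\lambda_j)|/|\lambda_j|^\theta$ is $O(|z|^{-\theta}/\Delta)$ if $|\lambda_j|\le2|z|$, and $O(|z|^{-\theta-1})$ otherwise.
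\end{proof}

\subsection{Two coupled quasimodes}
Fix a real $\chi\in C_c^\infty(-2,2)$ with $\chi(x)=x$ on $[-1,1]$. For $0<R\le\lambda/4$ put
\begin{equation}\label{psi}
\psi(s)=\frac s\lambda\,\chi\Big(\frac{|s|-\lambda}R\Big).
\end{equation}
These functions are uniformly bounded.

\begin{lemma}\label{quasi}
For every $C_0$ there are $M,c>0$ with the following property. Let $T$ be a bounded self-adjoint operator, let $\kappa>0$, and suppose that
\[
\|(T-\lambda)U\|\le C_0\kappa,\quad\|(T-\lambda)V\|\le C_0\kappa,\quad|((T-\lambda)U,V)|\ge\kappa/C_0 .
\]
If $R=M\kappa\le\lambda/4$, then $|(\psi(T)U,V)|\ge c$.
\end{lemma}

\begin{proof}
We have $|R\psi(s)-(s-\lambda)|\le C(s-\lambda)^2/R$ for all real $s$. Indeed, the left side equals $(s-\lambda)^2/\lambda$ when $|s-\lambda|\le R$, and it is $O(|s-\lambda|)$ otherwise. By the spectral theorem,
\[
R\,|(\psi(T)U,V)|\ge\kappa/C_0-CC_0^2\kappa^2/R .
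\]
Take $M=2CC_0^3$.
\end{proof}

\section{Factorization of the double layer potential}\label{factorization}

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary $\Gamma$, and let $0<\alpha\le1$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $K=S^\alpha A$ for some bounded operator $A$ on $L^2(\Gamma)$.
\item $K$ maps $L^2(\Gamma)$ into $H^\alpha(\Gamma)$.
\item $\Gamma$ is of class $C^{1,\alpha}$ when $(d,\alpha)\neq(2,1)$, and of Zygmund class when $(d,\alpha)=(2,1)$.
\end{enumerate}
For $\alpha=1$ the factor $A$ is self-adjoint.
\end{theorem}

The equivalence of (i) and (ii) follows from (P2) and the closed graph theorem. For $\alpha=1$, Plemelj's identity gives $SAS=SA^*S$, so $A=A^*$. The next two subsections prove (iii)$\Rightarrow$(ii), and the third proves the converse.

\subsection{H\"older continuous normals}

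\begin{proposition}\label{suff}
If $\Gamma$ is $C^{1,\alpha}$, $0<\alpha\le1$, then \eqref{blocks} holds on $H=L^2(\Gamma)$. In particular {\rm(ii)} and \eqref{smoothing} hold.
\end{proposition}

\begin{proof}
Whitney's extension theorem gives a continuous vector field $Z$, supported in $\{\delta\le t_0\}$ and smooth off $\Gamma$, with $Z=\nu$ on $\Gamma$ and $|DZ|\le C\delta^{\alpha-1}$. Let $u=S_f$ and $v=S_g$ with $f,g$ real. Integrate \eqref{rellich} over both sides of $\Gamma$; the passage to the boundary is justified by (P3) and \eqref{layer}. The flux in the direction $\nu$ is $\nabla_\Gamma u\cdot\nabla_\Gamma v-\partial_\nu u\,\partial_\nu v$. The tangential terms from the two sides cancel, and (P1) leaves
\begin{align*}
\int_{\R^d}\cB_Z\nabla u\cdot\nabla v&=\tfrac14\langle f+K^*f,g+K^*g\rangle-\tfrac14\langle f-K^*f,g-K^*g\rangle\\
&=\tfrac12\langle(K+K^*)f,g\rangle .
\end{align*}
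Take unit vectors $f=P_jf$ and $g=P_kg$, with $j\ge k$. Summing \eqref{layer} over $t=2^{-m}t_0$ gives
\[
|\langle(K+K^*)f,g\rangle|\le C\sum_{m\ge0}2^{m(1-\alpha)}\min(2^{-m/2},2^{m/2-j})\min(2^{-m/2},2^{m/2-k}).
\]
The terms are $2^{m(2-\alpha)-j-k}$ for $m\le k$, then $2^{m(1-\alpha)-j}$ for $k\le m\le j$, and $2^{-m\alpha}$ for $m\ge j$. Their sum is at most $C(1+j-k)2^{-\alpha j}$. This is \eqref{blocks}, and Proposition \ref{sym} applies.
\end{proof}

\subsection{Curves of Zygmund class}
In any dimension, let a piece of $\Gamma$ be a graph $\hat x=(x,\varphi(x))$. Up to a non-zero constant, the kernel of $K$ with respect to $dy$ is
\begin{equation}\label{kernel}
k(x,y)=\frac{\cR(x,y)}{|\hat x-\hat y|^d},\qquad\cR(x,y)=\varphi(y)-\varphi(x)-\nabla\varphi(y)\cdot(y-x).
\end{equation}

Now let $d=2$ and let $\Gamma$ be of Zygmund class. Away from the diagonal, the kernel of $K$ is Lipschitz in $x$. By a partition of unity, it suffices to show that $k$ maps $L^2(I)$ to $H^1(I)$ for a bounded interval $I$ and a compactly supported $\varphi\in B^2_{\infty,\infty}$. By mollification we may take $\varphi$ smooth, provided the bound depends only on its norm in that space.

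Put $m(x,y)=(\varphi(x)-\varphi(y))/(x-y)$, so that $k=-m_y/(1+m^2)$. Put also $L=\log(2+|x-y|^{-1})$. Since $\varphi'$ is log-Lipschitz,
\[
m-\varphi'(x)=O(|x-y|L),\quad m_x,\,m_y=O(L),\quad m_{xy}=\frac{m_x-m_y}{x-y}=O\Big(\frac L{|x-y|}\Big).
\]
Hence
\[
-\partial_xk=\frac{m_{xy}}{1+\varphi'(x)^2}+O(L^2),
\]
and the remainder is the kernel of a bounded operator on $L^2(I)$.

It remains to bound the operator with kernel $m_{xy}$. For $f,g\in C_c^\infty$, its sesquilinear form is $\pi\langle[\varphi,\mathsf H]f',g'\rangle$, where $\mathsf H$ is the Hilbert transform. Write $\varphi=\sum_{i\ge0}\varphi_i$, where $\|\varphi_i\|_\infty\le C4^{-i}$ and $\widehat{\varphi_i}$ is supported in $[-2^{i+1},2^{i+1}]$. Let $\Pi_i$ be the Fourier projection onto that interval. The commutator $[\varphi_i,\mathsf H]$ only couples frequencies of opposite signs, so it equals $\Pi_i[\varphi_i,\mathsf H]\Pi_i$. Thus
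\[
|\langle[\varphi,\mathsf H]f',g'\rangle|\le C\sum_i4^{-i}\|\Pi_if'\|\,\|\Pi_ig'\|\le C\|f\|\,\|g\|
\]
by Cauchy--Schwarz and Plancherel. This proves (ii).

\subsection{Necessity}
Assume (ii), so that $K:L^2\to H^\alpha$ is bounded. We work in a Lipschitz chart with the kernel \eqref{kernel}. Let
\[
\beta=\alpha\ \text{ if } d\ge3\text{ and }\alpha<1,\qquad\beta=\alpha/2\ \text{ otherwise}.
\]
The point $x_0$ ranges over a compact part of the chart, $r$ is small, and $B_0=B(x_0,r)$.

\smallskip
\emph{Step 1: a testing inequality.} For $F\in H^\alpha$ and $B=B(x_0,12r)$, the fractional Poincar\'e inequality and a telescoping sum over the balls $2^iB$ give
\[
\|F-F_B\|_{L^2(B)}\le Cr^\alpha\|F\|_{H^\alpha},\qquad|F_B|\le Cr^{\beta-n/2}\|F\|_{H^\alpha},
\]
where $F_B$ is the mean. The second bound holds because $\sum(2^ir)^{\alpha-n/2}$, taken over $2^ir\le1$, is $O(r^{\beta-n/2})$.

For $g$ supported in $B\setminus B(x_0,2r)$ and $y\in B_0$, put $k'g(y)=\int k(x,y)g(x)\,dx$. Applying the two bounds to $F=Kf$, with $f$ supported in $B_0$, we obtain
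\[
\|k'g\|_{L^2(B_0)}\le C\Big(r^\alpha\|g\|+r^{\beta-n/2}\Big|\int g\Big|\Big).
\]

Next let $g_w$ have such supports and depend smoothly on a parameter $w$, in a box or ball of size comparable to $r$ and of dimension at most $d$. Define
\[
[g]=\max_{|I|\le d}\,\sup_w\,r^{|I|}\|\partial_w^Ig_w\| .
\]
Sobolev's inequality in $w$ gives
\begin{equation}\label{test}
\Big\|\sup_w|k'g_w|\Big\|_{L^2(B_0)}\le
\begin{cases}Cr^\beta[g]&\text{always},\\ Cr^\alpha[g]&\text{if }\int g_w=0\text{ for all }w.\end{cases}
\end{equation}

\smallskip
\emph{Step 2: $\varphi\in C^{1,\beta}$.} Let $B_1=B(x_1,r)$ with $|x_1-x_0|=5r$. Let $h$ be $\varphi$ minus its best affine approximation in $L^2(B_1)$, extended by zero. Since $\cR(x,y)+\varphi(x)$ is affine in $x$, we have $\int\cR(x,y)h(x)\,dx=-\|h\|^2$.

Take $g_w(x)=r^{-d}|\hat x-w|^dh(x)$, with $w$ in a vertical cylinder over $B_0$, of height $Cr$, containing the graph. Then $[g]\le C\|h\|$, and the choice $w=\hat y$ gives $k'g_{\hat y}(y)=-r^{-d}\|h\|^2$. By \eqref{test},
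\[
\|h\|\le Cr^{n/2+1+\beta}.
\]
So $\varphi\in C^{1,\beta}$ locally, by \eqref{camp}. This finishes the case $d\ge3$, $\alpha<1$. From now on $2\beta=\alpha$.

\smallskip
\emph{Step 3: freezing the denominator.} Put $q(z)=(|z|^2+(\nabla\varphi(x_0)\cdot z)^2)^{1/2}$. For $x\in B$ and $y\in B_0$, Step 2 gives $\cR=O(r^{1+\beta})$ and $q(x-y)/|\hat x-\hat y|=1+O(r^\beta)$. Therefore
\[
k(x,y)\,q(x-y)^d=\cR(x,y)+O(r^{1+\alpha}).
\]
Let $h_w$, $w\in B_0$, be a smooth family supported in $3r\le|x-w|\le10r$. Suppose that each $h_w$ is orthogonal to the affine functions and to $q(\cdot-w)^d$. Apply the second case of \eqref{test} to $g_w=r^{-d}q(\cdot-w)^dh_w$, and put $w=y$. Since
\[
r^dk'g_y(y)=-\int\varphi h_y+O(r^{n/2+1+\alpha}[h]),
\]
we get
\begin{equation}\label{frozen}
\Big(\frac1{|B_0|}\int_{B_0}\Big|\int\varphi h_y\Big|^2dy\Big)^{1/2}\le Cr^{n/2+1+\alpha}[h].
\end{equation}

\smallskip
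\emph{Step 4: $d=2$.} Here $q^2$ is a quadratic polynomial. So we may take $h_w=h$, the difference between $\varphi$ and its best quadratic approximation on $B_1$. Then \eqref{frozen} gives \eqref{camp} with $m=2$ and $s=1+\alpha$. This is (iii).

\smallskip
\emph{Step 5: $d\ge3$, $\alpha=1$.} Fix $\vartheta_0\in C_c^\infty(\{8<|z|<9\})$ with integral $1$, and put
\[
\vartheta(z)=\vartheta_0(z)-2^{n+d-2}\vartheta_0(2z).
\]
Then $\vartheta$ is orthogonal to every homogeneous function of degree $d-2$, in particular to $\partial_i\partial_j(q^d)$. On the other hand,
\[
\int\vartheta=1-2^{d-2}\ne0 .
\]
Thus $h_w(x)=(\partial_i\partial_j\vartheta)((x-w)/r)$ is allowed in Step 3, and $[h]\le Cr^{n/2}$.

With $\vartheta_r(z)=r^{-n}\vartheta(-z/r)$, inequality \eqref{frozen} says that $|\vartheta_r*\partial_i\partial_j\varphi|^2$ has bounded averages over all balls of radius $r$. By covering, the same is true over all larger balls. As $r\to0$, these functions $\vartheta_r*\partial_i\partial_j\varphi$ converge in distributions to $(1-2^{d-2})\partial_i\partial_j\varphi$. Hence $\partial_i\partial_j\varphi$ is locally in $L^2$, with bounded mean squares over all balls. It is therefore locally bounded, and $\varphi\in C^{1,1}$. The proof of Theorem \ref{main} is complete. \qed

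\begin{corollary}\label{decay}
On a $C^{1,\alpha}$ boundary in $\R^d$, $0<\alpha\le1$, the singular values and the eigenvalues of $K$ are $O(j^{-\alpha/(d-1)})$.
\end{corollary}

\begin{proof}
The inclusion $H^\alpha(\Gamma)\subset L^2(\Gamma)$ has singular values $O(j^{-\alpha/(d-1)})$, so (ii) gives the first claim. The second follows from Weyl's multiplicative inequality.
\end{proof}

\section{Spectral analysis of the Neumann--Poincar\'e operator}\label{spectral}

\subsection{The spectral resolution and its limits}
Proposition \ref{suff} and Theorem \ref{calc} give the following.

\begin{theorem}\label{positive}
Let $\Gamma$ be of class $C^{1,\alpha}$, $0<\alpha\le1$. Then all conclusions of Theorem \ref{calc} hold on $L^2(\Gamma)$, and in particular \eqref{introcalc} holds. If $\alpha\ge1/2$, the series \eqref{res} converges to $K^*$ unconditionally in operator norm.
\end{theorem}

For the opposite direction we use the blocks
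\[
\Sigma(s,s')=\sum_{s<|\lambda_j|<s'}\lambda_jQ_j .
\]
They do not depend on the choice of eigenfunctions.

\begin{theorem}\label{negative}
Let $d\ge2$. All norms are operator norms on $L^2(\Gamma)$.
\begin{enumerate}[\rm(a)]
\item For each $0<\alpha\le1$ there is a $C^{1,\alpha}$ boundary in $\R^d$ such that, for every $\theta<1/(2\alpha)$,
\[
\sup_{0<s<s'<4s}(s')^{\theta-1}\|\Sigma(s,s')\|=\infty,\qquad
\sup_{|z|\le1,\,z\notin\R}|z|^\theta|\im z|\,\|(K^*-z)^{-1}\|=\infty .
\]
Thus the exponent $1/(2\alpha)$ cannot be lowered in either part of \eqref{introcalc}.
\item There is a boundary, of class $C^{1,\alpha}$ for all $\alpha<1/2$, and a function $f\in L^2(\Gamma)$, for which the partial sums of $\sum_j\lambda_j\langle f,g_j\rangle f_j$ are unbounded in $L^2(\Gamma)$.
\item There is a $C^\infty$ boundary with $\sup_{z\notin\R}|\im z|\,\|(K^*-z)^{-1}\|=\infty$. On it, $K^*$ is not similar to a self-adjoint operator.
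\end{enumerate}
\end{theorem}

The examples are built one resonance at a time. Call a smooth boundary \emph{admissible} if it is real analytic (for $d=2$), or contains an open piece of a hyperplane (for $d\ge3$). For $\gamma>0$, let $C^{1+\gamma}$ denote the H\"older class $C^{k,\beta}$ with $k+\beta=1+\gamma$ and $0<\beta\le1$.

\begin{proposition}\label{step}
Let $\Gamma_0$ be admissible, and let $\gamma>0$, $0<\theta<1/(2\gamma)$ and $\varepsilon>0$. There is an embedding $\Theta$ of $\Gamma_0$, with $\|\Theta-\mathrm{id}\|_{C^{1+\gamma}}<\varepsilon$, whose image is admissible and satisfies
\begin{equation}\label{large}
(s')^{\theta-1}\|\Sigma(s,s')\|>1/\varepsilon,\qquad|z|^\theta|\im z|\,\|(K^*-z)^{-1}\|>1/\varepsilon .
\end{equation}
Here $z$ is some non-real number with $|z|<\varepsilon$, and $s,s'$ are some numbers with $0<s<s'<\min(4s,\varepsilon)$ and $\pm s,\pm s'\notin\sigma(K^*)$.
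\end{proposition}

\begin{proof}[Proof of Theorem \ref{negative}, assuming Proposition \ref{step}]
Pull $K$ back to a fixed manifold. If two embeddings are close in $C^{1+\gamma}$, $\gamma\le1$, the kernels differ by a small multiple of $|x-y|^{\gamma-n}$. So $K$ depends continuously, in operator norm, on the embedding. Since $\Sigma(s,s')$ is a contour integral of the resolvent,
\begin{equation}\label{open}
\text{the inequalities \eqref{large} persist under small $C^{1+\gamma}$ deformations, for any $\gamma>0$.}
\end{equation}

Start from any admissible boundary and apply the proposition successively, with parameters $\gamma_k,\theta_k,\varepsilon_k$ and with $\gamma_k$ non-decreasing. Choose $\varepsilon_k\to0$ so fast that the embeddings converge in every $C^{1+\gamma_k}$ to an embedding for which all the inequalities \eqref{large} still hold.

For (a), take $\gamma_k=\alpha$ and $\theta_k\uparrow1/(2\alpha)$. For (b), take $\gamma_k\uparrow1/2$ and $\theta_k=1$, and use the uniform boundedness principle. For (c), take $\gamma_k=k$ and $\theta_k=1/(4k)$.
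\end{proof}

The next three subsections prove Proposition \ref{step}. We place a wide bump and an array of narrow bumps on a flat interface, tuned to the same small eigenvalue. A cyclic symmetry makes the two eigenfunctions decay so fast that the rest of $\Gamma_0$ does not disturb their interaction.

\subsection{Small deformations of a hyperplane}
Write $x=(x',x_d)$ and $\omega=\operatorname{sgn}x_d$. Fix an integer $\ell\geq2$.
\begin{itemize}
\item If $d\ge3$, let $\cM=\R^d$, let $\tau$ be the rotation by $\pi/\ell$ in the variables $(x_1,x_2)$, and put $r(x)=|x|$.
\item If $d=2$, let $\cM=\R^2/2\Z e_1$, let $\tau x=x+e_1$, and put $r(x)=|x_2|$.
\end{itemize}
Let $\cD_\tau$ be the space of real functions on $\cM$ with finite Dirichlet integral and $U\circ\tau=-U$.

We treat two cases together: the space $\cD$ with a real $p\in C_c^\infty(\R^d)$, and the space $\cD_\tau$ with a real $\tau$-invariant $p\in C_c^\infty(\cM)$. For small $t$, the diffeomorphism $F_t=\mathrm{id}+tpe_d$ pulls the Dirichlet integral back to $\int\cA_t\nabla U\cdot\nabla W$, where
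\[
\cA_t=(\det DF_t)(DF_t)^{-1}(DF_t)^{-T}=I+t\cB_{pe_d}+O(t^2).
\]
Let $\cK$ be the subspace of functions that are even in $x_d$ and harmonic off $\{x_d=0\}$. On $\cK$ consider the form
\begin{equation}\label{w}
w(U,V)=\int\omega\,\cB_{pe_d}\nabla U\cdot\nabla V=-2\int_{x_d=0}p\,\big(\nabla'U\cdot\nabla'V-|D|U\,|D|V\big),
\end{equation}
where $|D|=(-\Delta')^{1/2}$. The second expression, valid for smooth traces, comes from \eqref{rellich}.

\begin{lemma}\label{branch}
The form $w$ is compact. Every eigenspace of $w$ with eigenvalue $\mu\ne0$ has an orthonormal basis whose elements $U_0$ have the following property. For small real $\lambda$ there are $t(\lambda)=\lambda/\mu+O(\lambda^2)$ and $U_\lambda=U_0+O(\lambda)$, in the energy norm, such that
\begin{equation}\label{eig}
\dv\big((\omega-\lambda)\cA_{t(\lambda)}\nabla U_\lambda\big)=0 .
\end{equation}
Let $O$ be open, symmetric in $x_d$ and disjoint from $\supp p$. Then for $\lambda\neq0$ the restrictions of $U_\lambda$ to $O\cap\{\pm x_d>0\}$ extend to harmonic functions $U_\lambda^\pm$ on $O$, with Dirichlet integrals bounded uniformly in $\lambda$.
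\end{lemma}

\begin{proof}
Identify $\cK$ with a subspace of $L^2$ through the Fourier transform of $|D|^{1/2}U(\cdot,0)$. The kernel of $w$ is then a multiple of
\[
\widehat{p(\cdot,0)}(\xi-\eta)\,\frac{|\xi||\eta|-\xi\cdot\eta}{(|\xi||\eta|)^{1/2}} .
\]
Since $0\le|\xi||\eta|-\xi\cdot\eta\le\min(2|\xi||\eta|,|\xi-\eta|^2)$, this is $O((1+|\xi|)^{-1}(1+|\xi-\eta|)^{-N})$ for every $N$. So $w$ is compact.

Let $A_t$ and $B_t$ be the operators representing the forms with matrices $\omega\cA_t$ and $\cA_t$. The family $B_t^{-1/2}A_tB_t^{-1/2}$ is analytic and self-adjoint. At $t=0$ its spectrum is $\{-1,0,1\}$ and its kernel is $\cK$. By Kato's analytic unitary transformation \cite[VII.1.3]{Kato}, its part near $0$ is equivalent to $tM_t$, where $M_t$ is an analytic self-adjoint family on $\cK$.

The operator $M_0$ is the compression of $\dot A_0$ to $\cK$, because the other terms of the derivative contain a factor $A_0$ on one side. So $M_0$ represents $w$. Now $\mu$ is an isolated eigenvalue of $M_0$ of finite multiplicity. Rellich's theorem \cite[VII.3.1]{Kato} gives analytic eigenvalues $\mu+O(t)$ of $M_t$, with analytic orthonormal eigenvectors. Inverting $\lambda=t\mu+O(t^2)$ gives \eqref{eig}. In the case of $\cD_\tau$, the equation holds against all test functions by symmetry.

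Split $U_\lambda=U^e+U^o$ into parts even and odd in $x_d$. Since $U_0$ is even, $U^o=O(\lambda)$ in energy. By reflection, $U^o$ is harmonic in $O$. Test \eqref{eig} against even functions supported in $O$. This shows that $N=U^o-\lambda U^e$, taken on $O\cap\{x_d>0\}$, has a harmonic even extension to $O$. Its energy norm is $O(\lambda)$. The formula
\begin{equation}\label{reflect}
U^e=\lambda^{-1}(U^o-N)\quad\text{on }O\cap\{x_d>0\}
\end{equation}
now gives the extensions and their bounds.
\end{proof}

\subsection{Two scales in resonance}
In the rest of the proof, constants may depend on $\ell$ and $\Gamma_0$, but not on the small positive parameters $\lambda,\rho,h$.

\smallskip
\emph{The wide bump.} We work in $\cD_\tau$. Take $W\in\cK$ with a non-zero trace in $C_c^\infty$. At a maximum point of the trace, $\nabla'W=0$, and $|D|W\ne0$ by Hopf's lemma. Choose a $\tau$-invariant $p_1\ge0$, positive at that point and supported close to its orbit. By \eqref{w}, the corresponding form is non-zero. Lemma \ref{branch} gives a branch $t_1(\lambda),U_\lambda$.

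Near any point of the hyperplane outside $\supp p_1$, the gradients of the harmonic functions $U_\lambda^\pm$ converge locally uniformly as $\lambda\to0$, by normal families. The limits are the gradients of harmonic extensions $U_0^\pm$ of the even function $U_0$. As $U_0\ne0$, uniqueness for the Cauchy problem gives such a point $x_0$, fixed by no non-trivial power of $\tau$, with $\xi=\nabla U_0^+(x_0)\ne0$. Put
\[
P(x)=\xi'\cdot x'+\xi_d|x_d| .
\]

\smallskip
\emph{The narrow bump.} We work in $\cD$. Take $p_2\in C_c^\infty(B(0,1))$ with non-zero trace on the hyperplane, and let $w_2$ be its form. The first integral in \eqref{w} defines a bounded functional on $\cK$,
\[
w_2(P,V)=-2\int_{x_d=0}p_2\,(\xi'\cdot\nabla'+\xi_d|D|)V .
\]
It is non-zero, because the symbol $i\xi'\cdot\eta+\xi_d|\eta|$ vanishes only on a null set.

This functional vanishes on the kernel of $w_2$. Indeed, take $W\in\cK$ with Schwartz trace and with gradient $\xi$ at the origin from above. The functions $a^{-1}W(a\,\cdot)$ belong to $\cK$, and their gradients tend to $\nabla P$ uniformly on $\supp p_2$ as $a\to0$. Consequently Lemma \ref{branch} gives a branch $t_2(\lambda),V_\lambda$ with
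\begin{equation}\label{coupling}
w_2(P,V_0)\ne0 .
\end{equation}

Apply \eqref{reflect} to $V_\lambda$ in $O=\{|x|>1\}$. The odd part has no monopole term at infinity. Neither has $N$, as one sees by testing \eqref{eig} with an even compactly supported function equal to $1$ near the closed unit ball. After subtracting a constant,
\begin{equation}\label{dipole}
|V_\lambda(x)|\le C|x|^{1-d},\qquad|\nabla V_\lambda(x)|\le C|x|^{-d},\qquad|x|\ge2 .
\end{equation}

\smallskip
\emph{Superposition.} Let $k$ run over $\Z/2\ell\Z$ if $d\ge3$, and over $\Z$ if $d=2$. Put $y_k(x)=(\tau^{-k}x-x_0)/\rho$ and
\begin{gather*}
F=\mathrm{id}+\Big(t_1p_1+t_2\rho\sum_kp_2\circ y_k\Big)e_d,\\
U=U_\lambda,\qquad V=\sum_kV^k,\qquad V^k=(-1)^k\rho^{1-d/2}V_\lambda\circ y_k .
\end{gather*}
For $d=2$ the terms of $V$ are summed in consecutive pairs. By \eqref{dipole}, $V$ belongs to $\cD_\tau$ and has bounded norm.

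Let $\cA$ be the matrix associated with $F$, and let $\cA^k$ be the matrix of the $k$-th narrow bump alone. The bumps have disjoint supports for small $\rho$. So \eqref{eig} gives
\begin{equation}\label{Y}
\dv((\omega-\lambda)\cA\nabla U)=\dv Y_U,\qquad\dv((\omega-\lambda)\cA\nabla V)=\dv Y_V,
\end{equation}
where
\[
Y_U=(\omega-\lambda)\sum_k(\cA^k-I)\nabla U,\qquad Y_V=(\omega-\lambda)\sum_k(\cA-\cA^k)\nabla V^k .
\]
Both fields are supported in the bumps. All the matrices are $I+O(\lambda)$, and $\nabla U$ is bounded near $x_0$. On the support of $\cA-\cA^k$, we have $|\nabla V^k|\le C\rho^{d/2}|x-\tau^kx_0|^{-d}$ by \eqref{dipole}. Thus, with $\kappa=\lambda\rho^{d/2}$,
\begin{equation}\label{Ysize}
\|Y_U\|_{L^2(\cM)}+\|Y_V\|_{L^2(\cM)}\le C\kappa .
\end{equation}

Let $N_\tau$ be the order of $\tau$ on $\cM$. By symmetry, $\int_\cM Y_U\cdot\nabla V$ is $N_\tau$ times the integral over $B(x_0,\rho)$. On that ball the terms $V^k$, $k\neq0$, contribute $O(\lambda\rho^{3d/2})$. Rescaling the remaining term gives, as $\lambda,\rho\to0$,
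\[
\int_\cM Y_U\cdot\nabla V=N_\tau\,t_2\,\rho^{d/2}\big(w_2(P,V_0)+o(1)\big).
\]
By \eqref{coupling},
\begin{equation}\label{Ypair}
\Big|\int_\cM Y_U\cdot\nabla V\Big|\ge c\kappa .
\end{equation}

Finally, for a fixed large $r_0$,
\begin{equation}\label{far}
|U|+|\nabla U|+|V|+|\nabla V|\le Cr(x)^{-\ell},\qquad r(x)\ge r_0 .
\end{equation}
For $d\ge3$, the extensions $U^\pm,V^\pm$ are harmonic outside a fixed ball, have bounded energy, and change sign under $\tau$. So they contain no spherical harmonics of degree less than $\ell$. For $d=2$, the functions are harmonic and antiperiodic for large $|x_2|$, so they decay exponentially.

\subsection{Proof of Proposition \ref{step}}

\emph{Step 1: the deformation.} Let $1/h$ be a large integer. We define a conformal chart $\Phi_h$ on a set $D_h$, carrying $\{x_d=0\}$ into $\Gamma_0$ and $\{x_d<0\}$ to the interior side.
\begin{itemize}
\item For $d\ge3$, $D_h=\{r<c_0/h\}$, and $\Phi_h$ is a similarity of ratio $h$ onto a fixed ball in which $\Gamma_0$ is flat. Put $N_h=h^{1-d/2}$.
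\item For $d=2$, $D_h=\{r<c_0/h\}/2h^{-1}\Z e_1$ and $\Phi_h(x)=\Psi(e^{-i\pi h(x_1+ix_2)})$. Here $\Psi$ is a conformal map of an annulus, extending an analytic parametrization of $\Gamma_0$ by the unit circle. Put $N_h=h^{1/2}$. Functions on $\cM$ are lifted to $D_h$, which covers the corresponding part of $\cM$ exactly $1/h$ times.
\end{itemize}
Let $\Theta=\Phi_hF\Phi_h^{-1}$ in the chart and $\Theta=\mathrm{id}$ elsewhere, and let $\Gamma=\Theta(\Gamma_0)$. On $\Gamma_0$ we have $\|\Theta-\mathrm{id}\|_{C^{1+\gamma}}\le C\lambda(h\rho)^{-\gamma}$.

Choose $\epsilon>0$ with $\theta\gamma(1+2\epsilon)<1/2$, and set
\[
\rho=h^{1/\epsilon},\qquad\lambda=\rho^{\gamma(1+2\epsilon)} .
\]
Fix $\ell$ so large that $h^{\ell-d/2}=o(\kappa)$. As $h\to0$,
\begin{equation}\label{limits}
\|\Theta-\mathrm{id}\|_{C^{1+\gamma}}\to0,\qquad\lambda^\theta\rho^{-1/2}\to\infty .
\end{equation}

\smallskip
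\emph{Step 2: the quasimodes.} Let $\zeta$ be a smooth cutoff, equal to $1$ for $r\le c_0/(3h)$ and to $0$ for $r\ge2c_0/(3h)$, with $|\nabla\zeta|\le Ch$. For a function $W$ on $\cM$, define its transplant
\[
\widetilde W=N_h(\zeta W)\circ(\Phi_hF)^{-1},
\]
extended by zero. Under $\Phi_hF$, the Dirichlet integral over the chart becomes $h^{d-2}\int_{D_h}\cA\nabla u\cdot\nabla v$. The factor $N_h$ is chosen so that $N_h^2h^{d-2}\int_{D_h}$ equals $\int_\cM$ on functions with a fixed compact support in $\cM$.

Given $W\in\cD$, let $\widehat W$ be $W\circ\Phi_hF$ minus its mean over $D_h$. Poincar\'e's inequality gives $\|\widehat W\|_{L^2(D_h)}\le Ch^{-1}\|\nabla\widehat W\|_{L^2(D_h)}$. By \eqref{Y},
\begin{multline*}
\int_{D_h}(\omega-\lambda)\cA\nabla(\zeta U)\cdot\nabla\widehat W\\
=\int_{D_h}Y_U\cdot\nabla\widehat W+\int_{D_h}(\omega-\lambda)\nabla\zeta\cdot\big(U\nabla\widehat W-\widehat W\nabla U\big).
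\end{multline*}
By \eqref{far}, the last integral is at most $Ch^{\ell-d/2}\|\nabla\widehat W\|$. The same holds with $V$ in place of $U$. Let $T$ be the energy operator of $\Gamma$. From \eqref{Ysize}, and from \eqref{Ypair} with the choice $W=\widetilde V$, we get
\[
\|(T-\lambda)\widetilde U\|+\|(T-\lambda)\widetilde V\|\le C\kappa,\qquad|((T-\lambda)\widetilde U,\widetilde V)|\ge c\kappa .
\]
Since $\kappa=o(\lambda)$, Lemma \ref{quasi} applies for small $h$. It gives $|(\psi(T)\widetilde U,\widetilde V)|\ge c_1>0$, with $\psi$ as in \eqref{psi} and $R=M\kappa$.

\smallskip
\emph{Step 3: passage to $L^2(\Gamma)$.} Approximate $U_0$ and $V_0$ within $\eta$, in energy, by functions $U^\sharp\in C_c^\infty(\cM)$ and $V^\flat\in C_c^\infty(\R^d)$. Put
\[
V^\sharp=\sum_k(-1)^k\rho^{1-d/2}V^\flat\circ y_k .
\]
By \eqref{dipole} and \eqref{far}, the transplants $\widetilde U^\sharp,\widetilde V^\sharp$ lie within $C\eta+o(1)$ of $\widetilde U,\widetilde V$ in $\cD$, with $C$ independent of $\eta$. The norms of $\widetilde U$, $\widetilde V$ and $\psi(T)$ are bounded. So we may fix $\eta$ such that
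\[
|(\psi(T)\widetilde U^\sharp,\widetilde V^\sharp)|\ge c_1/2
\]
for all small $h$. By scaling, in both cases $d=2$ and $d\geq3$,
\[
\|\widetilde U^\sharp\|_{H^1(\Gamma)}\le Ch^{-1/2},\qquad\|\widetilde V^\sharp\|_{L^2(\Gamma)}\le C(h\rho)^{1/2}.
\]
Now \eqref{transfer} and (P2) give
\begin{equation}\label{key}
\|\psi(K^*)\|\ge c\rho^{-1/2}.
\end{equation}

\smallskip
\emph{Step 4: the two inequalities.} Choose $s'\in(3\lambda/2,2\lambda)$ with $\pm s'$ outside the spectrum. Then
\[
\lambda\,\psi(K^*)=\int_{\lambda/2}^{3\lambda/2}\Sigma(s,s')\,\chi'\Big(\frac{s-\lambda}R\Big)\frac{ds}R .
\]
By \eqref{key}, $\|\Sigma(s,s')\|\ge c\lambda\rho^{-1/2}$ for some $s\in(\lambda/2,3\lambda/2)$ with $\pm s$ outside the spectrum.

Next put $\psi_1(x+iy)=(\psi(x)+iy\psi'(x))\chi_0(y/R)$, where $\chi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. We have $|\bar\partial\psi_1|\le C|y|/R^2$. The support of $\psi_1$ has area $O(R^2)$ and lies in $\lambda/2\le|z|\le2\lambda$. The resolvent of $K^*$ has only simple real poles there, so the Cauchy--Green formula gives
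\[
\|\psi(K^*)\|\le\frac1\pi\int|\bar\partial\psi_1|\,\|(K^*-z)^{-1}\|\,dx\,dy .
\]
By \eqref{key}, $|\im z|\,\|(K^*-z)^{-1}\|\ge c\rho^{-1/2}$ at some non-real point of that support. In view of \eqref{limits}, both inequalities \eqref{large} hold for small $h$.

If $d\ge3$, the deformation is confined to a ball of radius $O(h)$, so $\Gamma$ is admissible. If $d=2$, we replace $\Theta$ by a sufficiently close real analytic embedding and use \eqref{open}. \qed

\begin{remark}
The proof of \cite[Theorem 5.6]{AKMP} passes through the inequality
\[
\|(K^*-z)^{-1}\|\le|z|^{-1}+\|A\|\,\|S\|/\dist(z,\sigma(K^*)).
\]
By Theorem \ref{negative}(c), this fails on some smooth boundaries. The resolvent expansion from which it is derived omits a factor $1/z$. Theorem \ref{positive} supplies a valid bound, with the factor $|z|^{-1/2}$.
\end{remark}

\begin{remark}
The exponent in \eqref{introcalc} is optimal in each class $C^{1,\alpha}$, $0<\alpha\le1$. Within the class of $C^\infty$ boundaries, we have shown that the exponent $1/2$ always works and that the exponent $0$ can fail. We do not know the best exponent for that class when $d\ge3$.
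\end{remark}

\begin{thebibliography}{99}

\bibitem{AKMP} K. Ando, H. Kang, Y. Miyanishi and M. Putinar, \emph{Carleman factorization of layer potentials on smooth domains}, arXiv:2403.19033.

\bibitem{Carleman} T. Carleman, \emph{\"Uber das Neumann--Poincar\'esche Problem f\"ur ein Gebiet mit Ecken}, Uppsala, 1916.

\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982), 361--387.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.

\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. 66 (1979), 13--24.

\bibitem{FKM} S. Fukushima, H. Kang and Y. Miyanishi, \emph{Decay rate of the eigenvalues of the Neumann--Poincar\'e operator}, arXiv:2304.04772.

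\bibitem{GKLP} A. Girouard, M. Karpukhin, M. Levitin and I. Polterovich, \emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, J. Spectr. Theory 12 (2022), 195--225.

\bibitem{Grieser} D. Grieser, \emph{The plasmonic eigenvalue problem}, Rev. Math. Phys. 26 (2014), 1450005.

\bibitem{JTW} S. Janson, M. Taibleson and G. Weiss, \emph{Elementary characterizations of the Morrey--Campanato spaces}, Lecture Notes in Math. 992, Springer, 1983, 101--114.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{Kirsch} A. Kirsch, \emph{Surface gradients and continuity properties for some integral operators in classical scattering theory}, Math. Methods Appl. Sci. 11 (1989), 789--804.

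\bibitem{Krein} M. G. Krein, \emph{Compact linear operators on functional spaces with two norms}, Integral Equations Operator Theory 30 (1998), 140--162.

\bibitem{Lanza} M. Lanza de Cristoforis, \emph{Classes of kernels and continuity properties of the double layer potential in H\"older spaces}, Integral Equations Operator Theory 95 (2023), article 21.

\bibitem{MMMM} J. J. Mar\'in, J. M. Martell, D. Mitrea and M. Mitrea, \emph{Characterizations of Lyapunov domains in terms of Riesz transforms and the Plemelj--Privalov theorem}, arXiv:2604.19143.

\bibitem{MMV} D. Mitrea, M. Mitrea and J. Verdera, \emph{Characterizing regularity of domains via the Riesz transforms on their boundaries}, Anal. PDE 9 (2016), 955--1018.

\bibitem{Peller} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{Verchota} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

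\end{thebibliography}

\end{document}
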